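\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cone}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Jumps of Allen--Cahn global minimizers]
{Jumps of Allen--Cahn global minimizers asymptotic to area-minimizing cones}
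\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hardt--Simon theorem places every regular area-minimizing hypercone in a foliation by area-minimizing hypersurfaces. We show that the corresponding picture for the Allen--Cahn equation breaks down in two ways. For the classical equation, in every sufficiently large dimension $n$, we construct two ordered global minimizers that are asymptotic to the same strictly minimizing regular cone, differ by $O(|X|^{-2n/3})$, and have no global minimizer between them. Neither is a leaf of any foliation by solutions. In $\R^{16}$, for a $C^1$-open and dense set of double-well potentials, no foliation by solutions has the symmetry of one of Lawson's homogeneous area-minimizing cones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent This paper concerns ordered families of entire solutions of
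\begin{equation}\label{eq:AC}
-\Delta u=u-u^3\qquad\text{in }\R^n.
\end{equation}
This is the Euler--Lagrange equation, for $\eps=1$ and $W(s)=\frac14(1-s^2)^2$, of
\begin{equation}\label{eq:energy}
\E_\eps(u)=\int\frac\eps2|\nabla u|^2+\frac{W(u)}\eps .
\end{equation}
A function $u:\R^n\to(-1,1)$ is a \emph{global minimizer} of $\E_\eps$ if no compactly supported modification with values in $[-1,1]$ lowers its energy. When $\eps$ is not mentioned, it equals $1$.

Seen from far away, a global minimizer looks like an area-minimizing cone \cite{Modica79,CC}. Savin \cite{Savin} proved that for $n\le7$ every global minimizer has the form $H(X\cdot e-c)$, where $|e|=1$ and $H(z)=\tanh(z/\sqrt2)$. Nonflat minimizing cones exist from dimension eight on \cite{BDG}, and so do nonplanar global minimizers. These were found by del Pino, Kowalczyk and Wei \cite{dPKW} for $n\ge9$, and by Liu, Wang and Wei \cite{LWW} for $n\ge8$, the latter using solutions of Pacard and Wei \cite{PW} as barriers. Lee and Sarnataro \cite{LS} have now shown that the saddle-shaped solution of Cabr\'e and Terra \cite{CT}, which vanishes on the Simons cone, is a global minimizer in all even dimensions $n\ge8$.

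The model for these results is the theorem of Hardt and Simon \cite{HS}. If an area-minimizing hypercone is \emph{regular}, that is, smooth away from its vertex, then each of its sides is foliated by the dilations of a smooth area-minimizing hypersurface. The foliation inherits the symmetries of the cone. It is natural to expect that Allen--Cahn minimizers asymptotic to a cone are organized in the same way. For the Simons cone this expectation is formulated in \cite{LS}; see also \cite{LL}. Since \eqref{eq:AC} has no dilation symmetry, nothing forces an ordered family of minimizers to be continuous. Lee and Sarnataro isolate the obstruction: a \emph{jump}, meaning two different minimizers with the same slowly decaying asymptotics. Their theorem excludes a jump at the central parameter for the Simons cone.

Gaps between minimizers are familiar in periodic media, where the coefficients pin the interface \cite{Moser,Bangert}. For the homogeneous equation \eqref{eq:AC} we know of no earlier example. We show that jumps do occur, even for regular cones that are strictly stable and strictly minimizing in the sense of \cite{HS}.

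\subsection*{Setup and main results}

\begin{definition}\label{def:foliation}
A \emph{foliation} is a family $\{u_\lambda\}_{\lambda\in\R}$ of entire solutions of $\Delta u=W'(u)$ that is continuous in $C^2_{\mathrm{loc}}$, pointwise strictly increasing in $\lambda$, and converges to $\pm1$ locally uniformly as $\lambda\to\pm\infty$.
\end{definition}

By the sliding method, or by the calibration of \cite{AAC}, every leaf of a foliation is a global minimizer.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ and every $\theta\in(0,1)$ there are a regular, strictly stable and strictly minimizing cone $\Cone\subset\R^n$, with signed distance $d_\Cone$, and two global minimizers $U^-<U^+$ of \eqref{eq:AC} with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U^\pm-H(d_\Cone)\to0$ uniformly as $|X|\to\infty$.
\item $U^+-U^-=O(|X|^{-2n/3})$ at infinity, while $\max(U^+-U^-)>2-2\theta$.
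\item Every global minimizer $v<U^+$ satisfies $v\le U^-$, and every global minimizer $v>U^-$ satisfies $v\ge U^+$.
\end{enumerate}
\end{theorem}

The Hardt--Simon leaves of $\Cone$ approach it like $|X|^{-\alpha}$ with $\alpha$ bounded independently of $n$. Thus (ii) says that $U^-$ and $U^+$ agree far beyond the order at which those leaves differ. Property (iii) is incompatible with continuity in $\lambda$, which gives the following.

\begin{corollary}
In all sufficiently large dimensions, \eqref{eq:AC} has global minimizers that are not leaves of any foliation.
\end{corollary}

Theorem~\ref{thm:main} leaves room for other foliations asymptotic to the same cone. Our second result shows that, for most potentials, the direct counterpart of the Hardt--Simon foliation can be missing altogether. Identify $\R^{16}$ with the quaternionic $2\times2$ matrices, and let $G=Sp(2)\times Sp(2)$ act by left and right multiplication. The orbits are described by the singular values
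\[
\rho\cos(\vartheta/2),\quad\rho\sin(\vartheta/2),\qquad 0\le\vartheta\le\pi/2 .
\]
The regular cone $\{\tan^2\vartheta=3/4\}$ is area-minimizing \cite{Lawson,TZ}, and its Hardt--Simon leaves are $G$-invariant. By a \emph{double-well potential} we mean a smooth $W$ on $[-1,1]$, positive on $(-1,1)$, with $W=W'=0<W''$ at $\pm1$.

\begin{theorem}\label{thm:sixteen}
There is $\Lambda>1$ with the following property. Suppose that a double-well potential satisfies, for some $\ell>0$ and $0<\eta<1/\Lambda$,
\begin{equation}\label{eq:plateau}
\begin{aligned}
W&\le\ell&&\text{on }[-1,-1+\Lambda\eta],\\
W&\ge(1-\Lambda^{-1})\ell&&\text{on }[-1+\eta/\Lambda,-1+\Lambda\eta].
\end{aligned}
\end{equation}
Then no $G$-invariant global minimizer in $\R^{16}$ has $u(0)=-1+\eta$. In particular, there is no foliation by $G$-invariant solutions.

Condition \eqref{eq:plateau} holds on a $C^1$-open and dense set of double-well potentials, and for $W=\frac14(1-s^{2N})^2$ with $N$ large.
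\end{theorem}

We state plainly what is not proved. The dimension in Theorem~\ref{thm:main} is not explicit. Theorem~\ref{thm:sixteen} covers arbitrarily $C^1$-small perturbations of the quartic potential, but not the quartic potential itself, and it does not exclude foliations without symmetry. Neither theorem concerns the Simons cone.

\subsection*{Method of the proof}
For large $q$, an $O(q+1)$-invariant minimal hypersurface in $\R^3\times\R^{q+1}$ behaves like a mean curvature flow in $\R^3$, with time $\tau=-|X|^2$. This is a relative of Ilmanen's elliptic regularization \cite{Ilmanen} and of Perelman's high-dimensional construction \cite[Section~6]{Perelman}. Cones correspond to self-shrinkers, and our cone comes from Angenent's torus \cite{Angenent}. Related cones were recently studied in \cite{LaiWei,Zhang}, and we claim no novelty for the cone itself.

We translate the shrinking torus in time, so that it becomes singular at $\tau=-1$, away from the origin of $\R^n$. We then place it in a family of ancient flows, indexed by $a\in[-1,1]$, which run from its inside to its outside \cite{CM,CCMS}. The inner flows never reach the axis of rotation, while the outer ones do; similar families of tori are used in \cite{ChuSun}. Each flow prescribes the asymptotics of a class $\M_a$ of global minimizers. If these minimizers varied continuously, one of them would have a nodal set that just touches the axis. By symmetry the contact point would be a critical point of the solution. But near that point the solution depends on only four variables, and Savin's theorem forbids critical points. Hence some $\M_a$ contains a jump.

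The analytic work lies in confining the minimizers. We correct the interfaces to high order at infinity, and we use barriers modelled on the subcalibrations of \cite{DPP}. These barriers work for all decay rates between a fixed constant and $3q/4$. The slow rate controls the geometry in a bounded region. The fast rate puts differences in $L^2$, so that the ordering lemma of \cite{LS} applies.

Theorem~\ref{thm:sixteen} has a different cause. On a plateau of $W$, minimizers resemble minimizers of the one-phase Bernoulli problem. With the symmetry $G$, that problem turns out to have no stable cone, although the minimal cone is area-minimizing.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains comparison principles and the expansion of a transition layer. In Section~\ref{sec:interfaces} we construct the cone and the approximate interfaces, and in Section~\ref{sec:barriers} the classes $\M_a$. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:sixteen}. Two ODE arguments are postponed to Appendix~\ref{app}.

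\subsection*{Notation}
Until Section~\ref{sec:sixteen}, $W$ is the quartic potential.
\begin{itemize}
\item[-] $n=q+4$, $X=(x,y)\in\R^3\times\R^{q+1}$ and $\rho=|X|$.
\item[-] $\hat x=\sqrt{2q}\,x$ and $\tau=-\rho^2$; $\xi=\hat x/\rho$ and $t=\log\rho$.
\item[-] \emph{Invariant} means invariant under $O(2)\times O(q+1)$, where $O(2)$ acts on $(x_1,x_2)$. The \emph{axis} is $V=\{x_1=x_2=0\}\subset\R^n$.
\item[-] $\Delta^\top F=\Delta F-D^2F(\nabla F,\nabla F)/|\nabla F|^2$.
\item[-] $C$ denotes a constant independent of $q$, and $C_q,c_q$ denote positive constants that may depend on $q$. None depends on $\eps$, $a$ or $\lambda$.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

We begin with two known facts.

\begin{lemma}[{\cite[Lemma~4.1]{LS}}]\label{lem:order}
If $u,v$ are global minimizers of $\E_\eps$ and $(u-v)^+\in L^2(\R^n)$, then $u<v$, $u\equiv v$ or $u>v$.
\end{lemma}

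\begin{lemma}[\cite{Modica79,CC}]\label{lem:limit}
Let $u_\eps$ be global minimizers of $\E_\eps$ with $\eps\to0$. Along a subsequence there is an open set $E$ with area-minimizing boundary such that $u_\eps\to1$ in $E$ and $u_\eps\to-1$ in $\R^n\setminus\overline E$, locally uniformly.
\end{lemma}

If a $C^2$ function $\psi$, restricted to such a boundary, has a local maximum at a point where $\nabla\psi\ne0$, then $\Delta^\top\psi\le0$ there. This yields an avoidance principle.

\begin{lemma}\label{lem:avoid}
Let $D_\tau\subset\R^3$, $-T\le\tau\le\tau_*<0$, be closed domains whose boundaries form a smooth compact mean curvature flow, and let $\delta>0$. The following holds for all large $q$. If $\partial E\subset\R^n$ is area-minimizing and $\dist(\hat x,D_{-T})\ge\delta$ on $\partial E\cap\{\tau=-T\}$, then $\partial E$ does not meet
\[
\widehat D=\{X:\ -T\le\tau\le\tau_*,\ \hat x\in D_\tau\}.
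\]
\end{lemma}

\begin{proof}
Extend the flow to a time $\tau'\in(\tau_*,0)$ and put $s=\dist(\hat x,D_\tau)$. After decreasing $\delta$, the function $s^4$ is $C^2$ on $\{s<\delta\}$, and $|s_\tau-\Delta_{\hat x}s|\le Cs$ on $\{0<s<\delta\}$. Set
\[
\psi=\delta^4-e^{5C(\tau+T)}s^4-\frac{\delta^4(\tau'-\tau_*)}{2(\tau'-\tau)}.
\]
Suppose that the claim fails along a sequence $q\to\infty$. The maximum of $\psi$ on $\partial E\cap\{-T\le\tau<\tau'\}$ is then at least $\delta^4/2$. It is attained where $-T<\tau\le\tau_*$ and $s^4\le\delta^4/2$. At that point $\nabla\psi=(\sqrt{2q}\,\nabla_{\hat x}\psi,0)-2\psi_\tau X\ne0$, and the chain rule gives
\begin{equation}\label{eq:chain}
0\ge\frac{\Delta^\top\psi}{2q}=\Delta_{\hat x}\psi-D^2_{\hat x}\psi(e,e)-\psi_\tau+O(q^{-1/2}),
\end{equation}
where $e$ is the $x$-component of $\nabla\psi/|\nabla\psi|$. The last term of $\psi$ contributes at least a fixed positive amount to the right-hand side. If $s\to0$ along a subsequence, the contribution of the middle term tends to zero. Otherwise $e+\nabla_{\hat x}s\to0$, and that contribution is
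\[
e^{5C(\tau+T)}\bigl(5Cs^4+4s^3(s_\tau-\Delta_{\hat x}s)\bigr)+o(1)\ge o(1).
\]
Both cases contradict \eqref{eq:chain}.
\end{proof}

Next we record a version of the usual inner expansion; compare \cite{dMS,PW}. Let $S$ be a hypersurface with signed distance $d$, nearest point projection $p$, and second fundamental form $A=D^2d|_S$. A \emph{curvature term of weight $j$} is a linear combination of complete contractions of tensors $\nabla^{k_1}A\otimes\dots\otimes\nabla^{k_l}A$ with $\sum(k_i+1)=j$. Let $\mathcal S$ be the space of smooth functions of $z\in\R$ that are bounded, together with each derivative, by a polynomial times $H'(z)$.

\begin{lemma}\label{lem:expansion}
There are curvature terms $P_j$ of weight $j$, with $P_1=\tr A$ and $P_2=0$, and functions $u_j(p,z)$, each a finite sum of products of a curvature term of weight $j$ and an element of $\mathcal S$, with the following property. Suppose that locally $S$ has a tubular neighbourhood of width $\ell$ and $|\nabla^kA|=O(\ell^{-k-1})$ for all $k$. Then, for $\eps\le\ell$, $|d|\le\ell/2$ and $z=d/\eps$, the function $U=H(z)+\sum_{j=2}^N\eps^ju_j(p,z)$ satisfies
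\[
\eps^2\Delta U+U-U^3=H'(z)\sum_{j=1}^N\eps^jP_j(p)+O\bigl((\eps/\ell)^{N+1}\bigr).
\]
\end{lemma}

\begin{proof}
In Fermi coordinates,
\[
\eps^2\Delta=\partial_z^2+\eps\tr\bigl(A(I+\eps zA)^{-1}\bigr)\partial_z+\eps^2\Delta_{\eps z},
\]
where $\Delta_d$ is the Laplacian of the metric $(I+dA)^2$ on $S$. Expand in powers of $\eps$. The coefficient of $\eps$ in $\eps^2\Delta U+U-U^3$ is $(\tr A)H'$. For $j\ge2$, the coefficient of $\eps^j$ is $\partial_z^2u_j+(1-3H^2)u_j+g_j$. Here $g_j$ depends only on $u_2,\dots,u_{j-1}$, and it is a finite sum of curvature terms of weight $j$ times elements of $\mathcal S$. Define
\[
P_j=\frac{\int g_jH'\,dz}{\int H'^2\,dz},\qquad
u_j=H'(z)\int_0^z\frac{1}{H'(z')^2}\int_{z'}^\infty(g_j-P_jH')H'\,dz''\,dz'.
\]
The inner integrand has total integral zero, so $u_j$ has the required form. The coefficient of $\eps^j$ becomes $P_jH'$. Since $g_2=-z|A|^2H'$ is odd, $P_2=0$. Taylor's theorem bounds the remainder, because $H'$ absorbs all powers of $z$.
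\end{proof}

From now on $N=q$. Where $\nabla F\ne0$, let $P_j[F]$ be the term $P_j$ of the level sets of $F$, oriented by $\nabla F$, and put
\begin{equation}\label{eq:N}
\N_{q,\eps}[F]=\frac{\rho^2}{2q}|\nabla F|\sum_{j=1}^q\eps^{j-1}P_j[F],\qquad\text{so that}\quad\N_{q,0}[F]=\frac{\rho^2}{2q}\Delta^\top F.
\end{equation}
For $F=F(\xi,t)$, polar coordinates give
\begin{equation}\label{eq:coordinates}
\begin{aligned}
\frac{\rho^2}{2q}|\nabla F|^2&=|\nabla_\xi F|^2+\frac{F_t^2-(\xi\cdot\nabla_\xi F)^2}{2q},\\
\frac{\rho^2}{2q}\Delta F&=\Delta_\xi F+\frac{(q+2)F_t-(q+3)\,\xi\cdot\nabla_\xi F+F_{tt}-D_\xi^2F(\xi,\xi)}{2q}.
\end{aligned}
\end{equation}
Hence, for bounded $\xi$ and $\nabla_\xi F\ne0$, the quantity $\N_{q,0}[F]$ is a smooth function of $1/q$, $\xi$ and the derivatives of $F$ of order at most two. At $1/q=0$ it equals
\[
\N_\infty[F]=\Delta_\xi^\top F-\tfrac12\xi\cdot\nabla_\xi F+\tfrac12F_t.
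\]
This vanishes on $\{F=0\}$ exactly when that set is a mean curvature flow in the variables $(\hat x,\tau)$. By scaling, and because $P_2=0$,
\begin{equation}\label{eq:perturbation}
\N_{q,\eps}[F]=\N_{q,0}[F]+\eps^2e^{-2t}\,\mathcal P_q[F],
\end{equation}
where $\mathcal P_q[F]$ is a smooth function of $\xi$, $\eps e^{-t}$ and finitely many derivatives of $F$.

\section{The cone and the approximate interfaces}\label{sec:interfaces}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:torus}
There is a solid torus of revolution $K\subset\R^3$, disjoint from the $x_3$-axis, such that $\sqrt{-\tau}\,\partial K$ is a mean curvature flow. For all large $q$ there are tori of revolution $\Sigma_q$, converging smoothly to $\Sigma=\partial K$, such that the cone $\Cone=\{\xi\in\Sigma_q\}\subset\R^n$ is minimal.
\end{lemma}

Fix a small $c_0>0$ and a smooth invariant function $\Psi:\R^3\to[-\frac12,\frac12]$ that is constant outside a ball. We require that $\Psi$ equal the signed distance to $\Sigma$, positive in $K$, on the $3c_0$-neighbourhood of $\Sigma$, and that $|\Psi|\ge3c_0$ elsewhere, including on the axis. Let $\pi$ be the projection onto $\Sigma$. Let $\zeta$ be an invariant cutoff, equal to $1$ on $\{|\Psi|\le2c_0\}$ and supported in $\{|\Psi|<3c_0\}$.

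An invariant function $w$ on $\Sigma\times[t_0,\infty)$ is \emph{admissible} if $\|w\|_{C^3}\le c_0$; the number $t_0\ge1$ is fixed below. For such $w$ put
\[
\Phi_w(\xi,t)=\Psi(\xi)+\zeta(\xi)\,w(\pi(\xi),t).
\]
Then $|\Phi_w|<1$, and $\{\Phi_w=0\}$ is the outward normal graph of $w$. On $\{|\Phi_w|\le c_0\}$, the derivative of $\Phi_w$ along the inner normals of $\Sigma$ equals $1$. Let $\F_{q,\eps}(w)$ and $\F_\infty(w)$ be the restrictions of $\N_{q,\eps}[\Phi_w]$ and $\N_\infty[\Phi_w]$ to the graph, regarded as functions on $\Sigma\times[t_0,\infty)$. The torus $\Sigma_q$ is the graph of a function $w_q$, independent of $t$, with $w_q\to0$ and $\F_{q,0}(w_q)=0$.

Let $\X_\nu$ be the Fr\'echet space of smooth invariant functions $w$ on $\Sigma\times[t_0,\infty)$ for which every $e^{\nu t}D^kw$ is bounded.

\subsection*{The ancient flows}
The linearization of $\F_\infty$ at $0$ is $\frac12\partial_t+L$, where
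\[
L=\Delta_\Sigma-\tfrac12\xi\cdot\nabla+|A_\Sigma|^2+\tfrac12 .
\]
Its largest eigenvalue $\mu_1$ is simple and has a positive eigenfunction $\phi_1$. Moreover $\mu_1\ge1$, since the mean curvature is an eigenfunction with eigenvalue $1$. The strong unstable manifold of $\Sigma$ consists of two invariant solutions
\[
v_\pm=\pm e^{-2\mu_1t}(\phi_1+o(1))
\]
of $\F_\infty(v)=0$, defined for large $t$, all of whose derivatives are $O(e^{-2\mu_1t})$; see \cite{CM,CCMS}. For $\eta\in(0,1]$ and $a\in[-1,1]$ put $v_0=0$ and $v_a(\cdot,t)=v_{\sgn a}(\cdot,t-\log(\eta|a|))$. Translating the corresponding mean curvature flows in time gives the flows
\[
M^a_\tau=\sqrt{-1-\tau}\;\operatorname{graph}v_a\bigl(\cdot,\tfrac12\log(-1-\tau)\bigr).
\]
The surface $M^0_\tau$ bounds $K_\tau=\sqrt{-1-\tau}\,K$. Fix $t_0$ large, independently of $\eta$. For $t\ge t_0$, the surface $M^1_\tau$ encloses $K_\tau$ strictly, and $M^{-1}_\tau$ lies in the interior of $K_\tau$. In the variables $(\xi,t)$, the flow $M^a$ is the graph of a function $w_a^*$, and
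\begin{equation}\label{eq:wstar}
\F_\infty(w^*_a)=0,\qquad\|w^*_a\|_{C^3}\le c_0/2,\qquad a\mapsto w^*_a\in\X_2\ \text{ is continuous}.
\end{equation}

\subsection*{Correction at infinity}
Let $\mathcal L_q$ be the linearization of $\F_{q,0}$ at $w_q$.

\begin{lemma}\label{lem:inverse}
For each $\nu\ge2$ there is a continuous linear map $\mathcal R_\nu:\X_\nu\to\X_{\nu-1/2}$ such that $\mathcal L_q\mathcal R_\nu g=g$ for $t\ge t_0+1$. For fixed $\nu$, its bounds are uniform for large $q$.
\end{lemma}

\begin{proof}
A variation $v$ of $w_q$ moves $\Cone$ by $\rho\,m_qv/\sqrt{2q}$ in the normal direction, where $m_q=\sqrt{2q}/(\rho|\nabla\Phi_{w_q}|)\to1$ smoothly on $\Sigma$. The formula for the Jacobi operator of a cone therefore gives
\begin{equation}\label{eq:Jacobi}
m_q\,\mathcal L_q\,m_q^{-1}=\frac{\partial_t^2+(q+3)\partial_t}{2q}+L_q .
\end{equation}
Here $2qL_q$ is the Jacobi operator of the link, acting on invariant functions. The operators $L_q$ converge smoothly to $L$, and they are symmetric with respect to smoothly converging positive densities.

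Choose $\nu'\in(\nu-\frac12,\nu)$ with $\nu'/2$ outside the spectrum of $L$. Multiply $g$ by a cutoff that vanishes near $t_0$ and equals $1$ for $t\ge t_0+1$, and extend by zero. Then $e^{\nu't}g$ lies in every Sobolev space $H^k(\Sigma\times\R)$. After conjugation by $e^{\nu't}$, Fourier transform in $t$, and expansion in eigenfunctions of $L_q$, the operator \eqref{eq:Jacobi} becomes multiplication by
\[
\mu+\frac{(i\sigma-\nu')^2+(q+3)(i\sigma-\nu')}{2q},\qquad\mu\in\operatorname{spec}L_q,\quad\sigma\in\R .
\]
The imaginary part is $\sigma(q+3-2\nu')/(2q)$. For $|\sigma|\le1$ the real part is $\mu-\nu'/2+O(1/q)$. So the multiplier is bounded away from zero, uniformly for large $q$. Its inverse commutes with $\partial_t$ and $L_q$, and is therefore uniformly bounded on each $H^k$. Sobolev embedding gives a solution in $\X_{\nu'}$.

For fixed $q$ and arbitrary $\nu$, choose instead $\nu'\ne(q+3)/2$ such that the multiplier does not vanish at $\sigma=0$. This excludes only a discrete set, and the same argument applies.
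\end{proof}

Set $\kappa_2=\lfloor3q/4\rfloor$.

\begin{proposition}\label{prop:interfaces}
Let $\kappa_1\ge2$ be an integer with $e^{-\kappa_1}\le c_0/2$. For all large $q$ and $0\le\eps\le\eps(q)$ there are admissible functions $w_{a,\eps}$, $a\in[-1,1]$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w_{a,\eps}-w_q\in\X_{3/2}$ depends continuously on $a$, and converges to $w_{a,0}-w_q$ as $\eps\to0$, uniformly in $a$;
\item $\|w_{a,\eps}-w^*_a\|_{C^3}\le e^{-\kappa_1}$;
\item $|\F_{q,\eps}(w_{a,\eps})|\le\min\{e^{-\kappa_1t},\,C_qe^{-\kappa_2t}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $w-w_q\in\X_{3/2}$, then by \eqref{eq:perturbation} the coefficients of $D\F_{q,\eps}(w)-\mathcal L_q$ belong to $\X_{3/2}$. Consequently, for $\nu\ge2$ and small $v\in\X_{\nu-1/2}$,
\begin{equation}\label{eq:gain}
\F_{q,\eps}(w+v)-\F_{q,\eps}(w)-\mathcal L_qv\in\X_{\nu+1},
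\end{equation}
and this expression tends to zero with $v$. The convergence is uniform for $w-w_q$ in bounded sets. It is also uniform in $\eps$ for fixed $q$, and in $q$ for $\eps=0$. All the operations below are continuous in $a$, and all limits are uniform in $a$.

\emph{Step 1: large $q$.} Start from $w=w_q+w^*_a$. The operators $\F_{q,0}(w_q+\cdot)$ vanish at $0$ and converge smoothly to $\F_\infty$. By \eqref{eq:wstar}, the error $r=\F_{q,0}(w)$ tends to zero in $\X_2$ as $q\to\infty$. Whenever $r\to0$ in $\X_\nu$, replace $w$ by $w-\mathcal R_\nu r$. By \eqref{eq:gain}, the new error tends to zero in $\X_{\nu+1}$. After finitely many steps, $\F_{q,0}(w)\to0$ in $\X_{\kappa_1+1}$ and $w-w_q-w^*_a\to0$ in $\X_{3/2}$. Fix $q$ so large that (ii) and the first bound in (iii) hold with a factor $\frac12$ to spare.

\emph{Step 2: faster decay.} Suppose that $r=\F_{q,0}(w)\in\X_\nu$ with $\nu\ge\kappa_1+1$. Replace $w$ by $w-\chi(t-t')\mathcal R_\nu r$, where $\chi$ rises from $0$ to $1$ on $[0,1]$. The new error lies in $\X_{\nu+1}$. As $t'\to\infty$, the changes in $w$ and $r$ tend to zero in $\X_{\kappa_1}$. Finitely many steps give $w_{a,0}$ with $\F_{q,0}(w_{a,0})\in\X_{\kappa_2}$, and the two earlier bounds keep a factor $\frac34$.

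\emph{Step 3: small $\eps$.} Start from $w=w_{a,0}$, and now let $r=\F_{q,\eps}(w)-\F_{q,0}(w_{a,0})$. By \eqref{eq:perturbation}, $r\to0$ in $\X_2$ as $\eps\to0$. Repeat the iteration of Step~1 until $r\to0$ in $\X_{\kappa_2}$, and call the result $w_{a,\eps}$.
\end{proof}

\section{Barriers and ordered classes}\label{sec:barriers}

Write $w=w_{a,\eps}$ and $\Phi=\Phi_w$. For $\kappa\in\{\kappa_1,\kappa_2\}$ and $\lambda\in\R$ put
\[
F=\Phi-\lambda\rho^{-\kappa},\qquad S^\kappa_\lambda=\{F=0,\ t\ge t_0\}.
\]
On $S^\kappa_\lambda$ we have $\lambda\rho^{-\kappa}=\Phi$. If $|\Phi|\le c_0$, then $|\nabla_\xi F|\ge1$. Otherwise $|F_t|=|\Phi_t+\kappa\Phi|\ge c_0$. Hence $S^\kappa_\lambda$ is smooth, has a tubular neighbourhood of width $c_q\rho$, and satisfies $|\nabla^kA|=O(\rho^{-k-1})$, uniformly in $\lambda$, $a$ and $\eps$.

\begin{lemma}\label{lem:sign}
There is $\kappa_0$, depending only on $\Psi$, $\zeta$ and $c_0$, such that if $\kappa_1\ge\kappa_0$, $q$ is large and $\eps\le\eps(q)$, then for $\lambda\ne0$
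\begin{equation}\label{eq:sign}
\sgn(\lambda)\,\N_{q,\eps}[F]\ge2|\Phi|-\sup_\Sigma|\F_{q,\eps}(w)(\cdot,t)|\qquad\text{on }S^\kappa_\lambda.
\end{equation}
The same holds for $w=w_q$ and $\eps=0$.
\end{lemma}

\begin{proof}
Let $\mathbf n=\nabla F/|\nabla F|$, and let $X^\top$ be the component of $X$ orthogonal to $\mathbf n$. On $S^\kappa_\lambda$,
\[
\N_{q,0}[F]=\frac{\rho^2}{2q}\bigl(\Delta\Phi-D^2\Phi(\mathbf n,\mathbf n)\bigr)+\frac{\kappa\Phi}{2q}\Bigl(q+3-(\kappa+2)\frac{|X^\top|^2}{\rho^2}\Bigr).
\]
Since $\kappa\le3q/4$, the second term has the sign of $\lambda$ and modulus at least $\kappa|\Phi|/8$. By \eqref{eq:coordinates} and the chain rule, $|\Delta\Phi|$ and the operator norm of $D^2\Phi$ are at most $Cq/\rho^2$. So the first term is bounded by $C$. In view of \eqref{eq:perturbation}, this proves \eqref{eq:sign} where $|\Phi|\ge c_0$.

Where $|\Phi|\le c_0$, we have $|\nabla\Phi|\ge\sqrt q/\rho$ and $|\nabla F-\nabla\Phi|=\kappa|\Phi|/\rho$. Thus $\mathbf n$ differs from $\nabla\Phi/|\nabla\Phi|$ by at most $2\kappa|\Phi|/\sqrt q$, and the first term differs from $\N_{q,0}[\Phi]$ by at most $C\kappa|\Phi|/\sqrt q$. Also $|\mathcal P_q[F]-\mathcal P_q[\Phi]|\le C_q|\Phi|$. Finally, moving a distance $|\Phi|$ along a normal of $\Sigma$ leads to the graph of $w$, so
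\[
|\N_{q,\eps}[\Phi]|\le\sup_\Sigma|\F_{q,\eps}(w)(\cdot,t)|+(C+C_q\eps^2)|\Phi|.
\]
This gives \eqref{eq:sign} with $2$ replaced by $\kappa/8-C\kappa/\sqrt q-C-C_q\eps^2$. That number is at least $2$ under our hypotheses.
\end{proof}

Let $\lambda_1=e^{\kappa_1(t_0+1)}$ and $\lambda_2=C_q+e^{\kappa_2(t_0+1)}$, with $C_q$ from Proposition~\ref{prop:interfaces}(iii). If $\kappa=\kappa_i$ and $|\lambda|\ge\lambda_i$, then $S^\kappa_\lambda$ is a complete hypersurface in $\{t>t_0+1\}$. We then extend $\sgn F$ by $-\sgn\lambda$ to the inner ball. For these $\lambda$, Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:strict}
\sgn(\lambda)\sum_{j=1}^q\eps^jP_j\ge c_q\,\eps\,\rho^{-\kappa-1}\qquad\text{on }S^\kappa_\lambda.
\end{equation}

Let $d$ be the distance to $S^\kappa_\lambda$, with the sign of $F$, and let $U$ be the function of Lemma~\ref{lem:expansion}. Using a fixed cutoff $\chi$ of small support that equals $1$ near $0$, define
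\[
U^\kappa_\lambda=\sgn F+\chi(d/\rho)\,(U-\sgn F),\qquad\gamma=\eps^q(1+\rho^2)^{-q/2}.
\]
The function $U^\kappa_\lambda$ is defined on $\{t\ge t_0+1\}$ for every $\lambda$, and on $\R^n$ for $|\lambda|\ge\lambda_i$. Note that $U^\kappa_0$ does not depend on $\kappa$.

\begin{definition}
$\M_a$ is the set of global minimizers $u$ of $\E_\eps$ such that
\begin{equation}\label{eq:class}
U^{\kappa_i}_{\lambda_i}-\gamma\le u\le U^{\kappa_i}_{-\lambda_i}+\gamma\qquad\text{for }i=1,2.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:classes}
Let $\kappa_1\ge\kappa_0$, let $q$ be large, and let $0<\eps\le\eps(q)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $\M_a$ is nonempty, and $\{(a,u):u\in\M_a\}$ is compact in $[-1,1]\times C^2_{\mathrm{loc}}$;
\item any two elements of $\M_a$ differ by $O(\rho^{-2n/3})$;
\item $\M_a$ is totally ordered, and its elements are invariant.
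\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the barriers are strict.} Let $\lambda\ge\lambda_i$, $\kappa=\kappa_i$ and $\underline U=U^\kappa_\lambda-\gamma$, and write $f(s)=s-s^3$. The cutoff produces errors $O(e^{-c_q\rho/\eps})$, so Lemma~\ref{lem:expansion} gives
\[
\eps^2\Delta\underline U+f(\underline U)=\chi H'\sum_{j=1}^q\eps^jP_j+\bigl[f(U^\kappa_\lambda-\gamma)-f(U^\kappa_\lambda)\bigr]+O(\eps\gamma).
\]
The first term is nonnegative by \eqref{eq:strict}. Where $|U^\kappa_\lambda|\ge0.9$, the bracket is at least $\gamma$. Elsewhere $d/\eps$ is bounded, so the first term is at least $c_q\eps\rho^{-\kappa-1}$, which is much larger than $\gamma$. Thus $\underline U$ is a strict subsolution on $\R^n$. In the same way, $U^\kappa_{-\lambda}+\gamma$ is a strict supersolution.

\emph{Step 2: they are almost monotone in $\lambda$.} Fix $X$ with $t\ge t_0+1$. In the tubular neighbourhood, $-\partial_\lambda d=\rho(p)^{-\kappa}/|\nabla F(p)|$ is comparable to $\rho^{1-\kappa}$. The $\lambda$-derivative of a curvature term of weight $j$, evaluated at $p(X)$, is $O(\rho^{-\kappa-j})$. Hence
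\begin{equation}\label{eq:dlambda}
|\partial_\lambda U^\kappa_\lambda|\le C_q\eps^{-1}\rho^{1-\kappa}.
\end{equation}
Moreover, when $|z|\le q\log(\rho/\eps)$, the definition of $\mathcal S$ gives
\[
\partial_\lambda U^\kappa_\lambda=\eps^{-1}(\partial_\lambda d)\,H'(z)\Bigl(1+O\bigl((\eps/\rho)^2(1+|z|)^{C_q}\bigr)\Bigr)<0 .
\]
For larger $|z|$ we have $|U^\kappa_\lambda-\sgn F|<\gamma/2$. So as $\lambda$ increases, $U^\kappa_\lambda(X)$ first stays within $\gamma/2$ of $1$, then decreases, and finally stays within $\gamma/2$ of $-1$. Let $g$ be the truncation of $U^\kappa_0$ to $[-1,1]$. It follows that
\[
U^\kappa_\lambda-\gamma<g<U^\kappa_{-\lambda}+\gamma\qquad\text{for }\lambda>0,\ t\ge t_0+1 .
\]

\emph{Step 3: sliding.} For large $R$, let $u_R$ minimize $\E_\eps$ in $B_R$ with boundary values $g$. Then $|u_R|\le1$. For very large $\lambda$ we have $U^{\kappa_i}_\lambda-\gamma<-1$ on $\overline B_R$. Decrease $\lambda$ to $\lambda_i$. A first contact with $u_R$ is impossible on $\partial B_R$ by Step~2, and in $B_R$ by Step~1. The same applies to the supersolutions, so $u_R$ satisfies \eqref{eq:class} in $B_R$. A subsequential limit as $R\to\infty$ belongs to $\M_a$. Compactness follows from elliptic estimates, because the barriers depend continuously on $a$. This proves (i).

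Estimate \eqref{eq:dlambda} with $\kappa=\kappa_2$ proves (ii), since $\kappa_2-1\ge2n/3$ for large $q$. In particular, differences lie in $L^2$, and $\M_a$ is totally ordered by Lemma~\ref{lem:order}. The barriers are invariant, so every image of $u\in\M_a$ under $O(2)\times O(q+1)$ lies in $\M_a$. Such an image agrees with $u$ at the origin, and hence everywhere.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first fix the constants, in the following order. Let $T=e^{2t_0+4}$, and let $B=\{\tau\ge-T\}$, a closed ball in $\R^n$.

Choose $\tau_1\in(-T,-1)$ with $K_{\tau_1}\subset B_{1/2}$. By continuous dependence, there is a smooth mean curvature flow $\partial K^*_\tau$ on $[-T,\tau_1]$ such that the solid torus $K^*_{-T}$ contains $K_{-T}$ in its interior and $K^*_{\tau_1}\subset B_1$. Take $\eta$ so small that every $M^a_{-T}$ lies in the interior of $K^*_{-T}$. Then take $\delta>0$ with
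\[
\dist(M^a_{-T},\partial K^*_{-T})\ge3\delta\quad\text{for all }a,\qquad\dist(M^{\pm1}_{-T},\partial K_{-T})\ge3\delta .
\]
Choose $\tau_2\in(-T,-1)$ with $K_{\tau_2}\subset B_{\delta/3}$, and choose vectors $b_+\in-K_{\tau_2}$ and $b_-$ with $|b_-|=\delta$.

Fix $\kappa_1\ge\kappa_0$ as in Proposition~\ref{prop:interfaces}, with $2\sqrt T\,e^{-\kappa_1}\le\delta$. Finally, let $q$ be so large that Proposition~\ref{prop:classes} holds and that Lemma~\ref{lem:avoid} applies to the four flows $\partial K^*_\tau$, $\partial K_\tau$ and $\partial K_\tau+b_\pm$. The first is used up to time $\tau_1$, and the others up to time $\tau_2$.

\begin{lemma}\label{lem:shape}
Let $u_\eps\in\M_{a_\eps}$ with $\eps\to0$ and $a_\eps\to a$, and let $E$ be a limit set as in Lemma~\ref{lem:limit}. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y\ne0$ on $\partial E\cap B$, and $\partial E$ misses $V\cap\partial B$;
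\item if $a=1$, then $E$ meets $V\cap B$;
\item if $a=-1$, then $\overline E$ misses $V\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\partial B$ we have $\lambda_1\rho^{-\kappa_1}=e^{-\kappa_1}$. By \eqref{eq:class} with $i=1$ and Proposition~\ref{prop:interfaces}(ii), a point of $\partial B$ with $\dist(\hat x,M^a_{-T})>\delta$ lies in $E$ if $\hat x$ is inside $M^a_{-T}$, and outside $\overline E$ otherwise. Since $\Phi\le-3c_0$ on $V$, the set $\overline E$ also misses $V\cap\partial B$. In each application of Lemma~\ref{lem:avoid} below, $\widehat D$ is connected. So it lies in $E$ or misses $\overline E$, according to its position on $\partial B$.

(i) Take for $D_\tau$ the closed exterior of $K^*_\tau$. This shows that $\hat x\in K^*_\tau$ on $\partial E\cap\{-T\le\tau\le\tau_1\}$. The Hessian of $|\hat x|^2+3\tau$ has trace at least $8q-6(q+3)>0$ on every hyperplane. By the maximum principle on $\partial E$,
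\[
|\hat x|^2+3\tau\le1+3\tau_1<-2\qquad\text{on }\partial E\cap\{\tau\ge\tau_1\}.
\]
Thus $\rho^2\ge2/3$ and $|\hat x|\le C$ on $\partial E\cap B$. For large $q$ this gives $|y|^2=\rho^2-|\hat x|^2/(2q)>0$.

(ii) Take $D_\tau=K_\tau+b_+$. Then $\widehat D\subset E$, and $\widehat D$ contains the points with $\hat x=0$ and $\tau=\tau_2$.

(iii) Take the closed exteriors of $K_\tau$ and of $K_\tau+b_-$. We find that $\hat x\in K_\tau\cap(K_\tau+b_-)$ on $\overline E\cap\{-T\le\tau\le\tau_2\}$. So $\overline E$ misses $V$ in that range. It also misses the whole sphere $\{\tau=\tau_2\}$, where the two solid tori are disjoint. By minimality, it misses the ball bounded by that sphere.
\end{proof}

For $u\in\M_a$ define $m(u)=\max_{V\cap B}u$.

\begin{lemma}\label{lem:dichotomy}
Let $\theta\in(0,1)$. For small $\eps$ we have $|m(u)|>1-\theta$ for all $a$ and all $u\in\M_a$. Moreover, $m>0$ on $\M_1$ and $m<0$ on $\M_{-1}$.
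\end{lemma}

\begin{proof}
The last sentence follows from Lemma~\ref{lem:shape}(ii) and (iii). Suppose that the first assertion fails for $u_\eps\in\M_{a_\eps}$ with $\eps\to0$, and let the maximum be attained at $X_\eps$. Along a subsequence, $X_\eps\to(x_0,y_0)\in\partial E\cap V\cap B$. By Lemma~\ref{lem:shape}(i), this point is interior to $B$ and $y_0\ne0$. The derivatives of $u_\eps$ at $X_\eps$ vanish along $V$ by maximality, and across $V$ by $O(2)$-invariance.

A subsequence of $u_\eps(X_\eps+\eps\,\cdot)$ converges in $C^2_{\mathrm{loc}}$ to a global minimizer $u$ with $|u(0)|\le1-\theta$ and $\nabla u(0)=0$. Since $y_0\ne0$, the $O(q+1)$-invariance becomes translation invariance in $q$ directions. So $u$ is a global minimizer in $\R^4$. By Savin's theorem \cite{Savin} it has the form $H(X\cdot e-c)$, which has no critical point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
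Fix $\eps$ as in Lemma~\ref{lem:dichotomy}. By that lemma and Proposition~\ref{prop:classes}(i), the two sets
\[
\{a\in[-1,1]:\ \pm m(u)>0\text{ for some }u\in\M_a\}
\]
are nonempty and closed, and they cover $[-1,1]$. Hence they have a common point $a$. The compact, totally ordered set $\M_a$ then splits into the nonempty compact sets $\{m<0\}$ and $\{m>0\}$. Let $u^-$ be the largest element of the first and $u^+$ the smallest element of the second. Then $u^-<u^+$, and no element of $\M_a$ lies strictly between them. Put $U^\pm(X)=u^\pm(\eps X)$.

By Proposition~\ref{prop:interfaces}(i), the hypersurfaces $S^{\kappa_1}_{\pm\lambda_1}$ are graphs over $\Cone$ at infinity, of height $O(\rho^{-1/2})$. So \eqref{eq:class} gives (i). Property (ii) follows from Proposition~\ref{prop:classes}(ii) and Lemma~\ref{lem:dichotomy}.

For (iii), let $v<u^+$ be a global minimizer of $\E_\eps$, with no symmetry or asymptotics assumed. Then $(v-u^-)^+\le u^+-u^-\in L^2$. By Lemma~\ref{lem:order}, either $v\le u^-$ or $u^-<v<u^+$. In the second case $v$ would satisfy \eqref{eq:class} and so belong to $\M_a$, which is impossible. The other half of (iii) is proved in the same way.

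It remains to verify the properties of the regular cone $\Cone$. It is area-minimizing by (i) and Lemma~\ref{lem:limit}. By \eqref{eq:Jacobi}, its positive homogeneous Jacobi fields have degree $1-\nu$, where
\[
\nu^2-(q+3)\nu+2q(\mu_1+o(1))=0 .
\]
The roots are real and distinct. One tends to $2\mu_1$, and the other is $q+O(1)$. So $\Cone$ is strictly stable. By \cite[Theorem~3.2]{HS}, it is strictly minimizing unless one of its Hardt--Simon leaves decays at the fast rate. On such a leaf, $\rho^{\kappa_1}\Phi_{w_q}$ would tend to zero at infinity without vanishing anywhere. It would therefore attain a positive maximum or a negative minimum $\lambda$. At that point $\sgn(\lambda)\,\Delta^\top(\Phi_{w_q}-\lambda\rho^{-\kappa_1})\le0$. After a dilation, this contradicts Lemma~\ref{lem:sign} for $w=w_q$.
\end{proof}

\section{Invariant minimizers in dimension sixteen}\label{sec:sixteen}

The volume of the $G$-orbit with singular values $\sigma_1,\sigma_2$ is proportional to $(\sigma_1\sigma_2)^3(\sigma_1^2-\sigma_2^2)^4$; see \cite{Lawson}. So on $G$-invariant functions on $\Sph^{15}$,
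\[
\Delta_{\Sph^{15}}\varphi=4\omega^{-1}(\omega\varphi')',\qquad\omega(\vartheta)=\sin^3\vartheta\cos^4\vartheta .
\]
We consider the one-phase functional of \cite{AC},
\[
\mathcal J(v)=\int\tfrac12|\nabla v|^2+\mathbf 1_{\{v>0\}},\qquad v\ge0.
\]

\begin{proposition}\label{prop:Bernoulli}
The only $G$-invariant, $1$-homogeneous minimizer of $\mathcal J$ in $\R^{16}$ is zero.
\end{proposition}

\begin{proof}
Let $v=\rho\,\varphi(\vartheta)\not\equiv0$ be such a minimizer. It is Lipschitz, and harmonic where it is positive. So on each component $I$ of $\{\varphi>0\}\cap(0,\pi/2)$ we have
\[
(\omega\varphi')'=-\tfrac{15}4\,\omega\varphi .
\]
Integrating shows that $I\ne(0,\pi/2)$. If $I$ reaches $0$ or $\pi/2$, then $\varphi$ is the bounded solution at that endpoint, and it is positive there.

Let $\bar\varphi$, $\psi$ and $\vartheta_1<\pi/4$ be as in Lemma~\ref{lem:hyper}. Suppose that $I$ has a left endpoint $\vartheta_0>0$. We claim that $\vartheta_0<\vartheta_1$. Otherwise $\bar\varphi>0$ on $\overline I$, and the constant $\omega(\varphi'\bar\varphi-\varphi\bar\varphi')$ would be positive at $\vartheta_0$ and nonpositive at the right endpoint. The corresponding statement for right endpoints follows on replacing $\vartheta$ by $\pi/2-\vartheta$. Hence every component contains $\pi/4$, and there is only one. Thus the free boundary is smooth away from the origin. Moreover, $\omega'>0$ at a left free endpoint and $\omega'<0$ at a right one.

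The second variation \cite{CJK,JS} gives
\[
\int_{\{v>0\}}|\nabla\phi|^2\ge\int_{\partial\{v>0\}}\frac{-v_{\mathbf{nn}}}{|\nabla v|}\,\phi^2\qquad\text{for }\phi\in C_c^\infty(\R^{16}\setminus\{0\}).
\]
Here $\mathbf n$ is the unit normal, and $-v_{\mathbf{nn}}/|\nabla v|=2|\omega'|/(\rho\omega)$. Separate variables and use that the Hardy constant $(16-2)^2/4=49$ is sharp. We obtain, for every smooth invariant $\phi$ on the closure of the cross-section,
\begin{equation}\label{eq:stability}
\int_I\bigl(\phi'^2+\tfrac{49}4\phi^2\bigr)\omega\,d\vartheta\ge\sum_{\partial I\cap(0,\pi/2)}|\omega'|\,\phi^2 .
\end{equation}
Lemma~\ref{lem:hyper} covers both orders of the exponents, so we may assume that $I$ has a left endpoint $\vartheta_0>0$. With $\phi=\psi$, the left-hand side of \eqref{eq:stability} is at most
\[
\int_{\vartheta_0}^{\pi/2}\bigl(\psi'^2+\tfrac{49}4\psi^2\bigr)\omega\,d\vartheta=-(\omega\psi\psi')(\vartheta_0)<(\omega'\psi^2)(\vartheta_0).
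\]
This contradicts \eqref{eq:stability}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
Suppose that for each $\Lambda=j\ge2$ there is a counterexample $W_j,\ell_j,\eta_j,u_j$. Put
\[
v_j(X)=\frac{1+u_j(\eta_jX/\sqrt{\ell_j})}{\eta_j},\qquad\widetilde W_j(s)=\frac{W_j(-1+\eta_js)}{\ell_j}.
\]
Then $v_j>0$, $v_j(0)=1$, and $v_j$ minimizes $\int\frac12|\nabla v|^2+\widetilde W_j(v)$. On $[0,j]$ we have $\widetilde W_j\le\mathbf 1_{\{s>0\}}$, and $\widetilde W_j\to1$ locally uniformly on $(0,\infty)$. Modica's estimate $|\nabla u|^2\le2W(u)$ \cite{Modica85} gives $|\nabla v_j|^2\le2$ wherever $v_j\le j$. So a subsequence converges locally uniformly to a $G$-invariant Lipschitz function $v\ge0$ with $v(0)=1$.

This limit minimizes $\mathcal J$. Indeed, let $\tilde v\ge0$ be a bounded competitor that equals $v$ outside $B_R$. Compare $v_j$ with the function that equals $\tilde v$ in $B_R$ and interpolates between $v$ and $v_j$ in $B_{R+\sigma}\setminus B_R$. As $j\to\infty$, its energy in the shell is $O(\sigma)$, and its energy in $B_R$ is at most $\mathcal J(\tilde v;B_R)$. Lower semicontinuity and Fatou's lemma give $\mathcal J(v;B_R)\le\mathcal J(\tilde v;B_R)+O(\sigma)$. Now let $\sigma\to0$.

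If $v$ were everywhere positive, it would be harmonic and hence constant. A positive constant does not minimize $\mathcal J$ in large balls. So $v$ has a free boundary point, and $\sup_{B_R}v\ge cR$ for large $R$ by nondegeneracy \cite{AC}. By the monotonicity formula of Weiss \cite{Weiss}, a subsequential limit of $v(R\,\cdot)/R$ as $R\to\infty$ is a $1$-homogeneous minimizer. It is nonzero and $G$-invariant, contrary to Proposition~\ref{prop:Bernoulli}.

The leaves of a foliation are global minimizers, and their values at the origin fill $(-1,1)$. So no invariant foliation exists.

Condition \eqref{eq:plateau} with strict inequalities is open. To see that it is dense, fix an increasing diffeomorphism $g$ of $[0,3\Lambda]$ that is the identity near the endpoints and maps $[1/\Lambda,\Lambda]$ into a sufficiently short interval around $1$. Given $W$, replace $W(-1+\eta s)$ by $W(-1+\eta g(s))$ for $0\le s\le3\Lambda$. For small $\eta$, the new potential satisfies \eqref{eq:plateau} strictly and is $O(\eta)$-close to $W$ in $C^1$. Finally, for $\frac14(1-s^{2N})^2$ take $\ell=\frac14$ and $\eta=N^{-1/2}$.
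\end{proof}

\appendix

\section{Auxiliary ODE arguments}\label{app}

\subsection{A shrinking torus that persists}
Shrinking tori were constructed by Angenent \cite{Angenent}. We need one that survives a perturbation of the equation, so we show that the shooting function changes sign.

\begin{proof}[Proof of Lemma~\ref{lem:torus}]
Let $r=|(\xi_1,\xi_2)|$ and $z=\xi_3$. In arclength, the profile of a shrinker of revolution satisfies
\begin{equation}\label{eq:profile}
\dot r=\cos\phi,\qquad\dot z=\sin\phi,\qquad\dot\phi=\Bigl(\frac r2-\frac1r\Bigr)\sin\phi-\frac z2\cos\phi .
\end{equation}
With $g=re^{-r^2/4}$ and $\mathsf m=ge^{-z^2/4}$, differentiation gives
\begin{equation}\label{eq:identities}
\frac{d}{dr}(g\sin\phi)=-\frac z2\,g\cos\phi,\qquad(\mathsf m\dot\phi)^{\displaystyle\cdot}=\frac{\mathsf m\sin\phi\cos\phi}{r^2}.
\end{equation}
Start at $(r,z,\phi)=(r_0,0,\pi/2)$ with $0<r_0<\sqrt2$. By \cite[Section~2.2]{DK} and \cite[Theorem~3]{KM}, the curve is a strictly convex graph $r=u(z)$ until it reaches a finite point $(r_1,h)$ with $\phi=0$ and $h>0$. There $\dot\phi=-h/2$.

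While $-\pi/2<\phi<0$, the quantity $\mathsf m\dot\phi$ decreases, and $\mathsf m$ is bounded. So $\phi$ reaches $-\pi/2$ at a finite point $(r_2,Z(r_0))$, with $\dot\phi<0$. In particular, $r_2>\sqrt2$, and $Z$ is real analytic on $(0,\sqrt2)$. The arc is the graph of a strictly concave function $z=f(r)$ on $[r_0,r_2]$.

\emph{$Z<0$ for small $r_0$.} Otherwise $f\ge0$ along a sequence $r_0\to0$. Then $g\sin\phi\le g(r_0)$ by \eqref{eq:identities}, so
\[
f'\le g(r_0)\bigl(g^2-g(r_0)^2\bigr)^{-1/2}\qquad\text{on }(r_0,1].
\]
Integrating gives $f(1)\to0$. Concavity and $f\ge0$ give $|f'(1)|\le3f(1)$. So a subsequence of $f/f(1)$ converges locally on $(0,\infty)$ to a concave solution $\bar f\ge0$ of the linearized equation $(g\bar f')'=-g\bar f/2$, with $\bar f(1)=1$. Such a function is positive and nondecreasing. Hence $g\bar f'$ is bounded below by a positive constant near $0$. This forces $\bar f\to-\infty$ at $0$, a contradiction.

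\emph{$Z>0$ for $r_0$ near $\sqrt2$.} Graphs $r=u(z)$ solve
\begin{equation}\label{eq:graph}
u''=(1+u'^2)\Bigl(\frac z2u'-\frac u2+\frac1u\Bigr).
\end{equation}
As $r_0\uparrow\sqrt2$, the ascending branch converges locally to the constant solution, so $h\to\infty$. The solution of the linearized problem is $1-z^2/2$. Hence $u(2)>\sqrt2$ and $\sin\phi\ge\frac12$ at $z=2$. Integrate the first identity in \eqref{eq:identities} from there to the top. Since $g$ decreases beyond $\sqrt2$, we get $r_1\ge\sqrt2+1/h$.

If $Z\le0$, the descending branch is a solution $v\ge r_1$ of \eqref{eq:graph} on $[0,h)$ with $v'\le0$. Then $v''\le\frac z2v'-\frac1{2h}$, so $v'(h/2)\le-ce^{h^2/16}/h\le-1$. For $z\ge h/2$ we have $v''\le\frac h4v'^3$. Thus $v'$ blows up no later than $z=h/2+2/h<h$, a contradiction.

It follows that $Z$ changes sign at an isolated zero $r_*$. Reflecting the corresponding arc across $z=0$ gives a smooth closed convex curve, which generates $\Sigma$. For tori of revolution independent of $t$, the equation $\N_{q,0}=0$ is an ODE for the profile. It is symmetric under $z\mapsto-z$ and converges smoothly to \eqref{eq:profile} on compact sets. Its shooting function therefore converges to $Z$ near $r_*$, and has zeros tending to $r_*$. These zeros give the tori $\Sigma_q$.
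\end{proof}

\subsection{Two hypergeometric inequalities}

\begin{lemma}\label{lem:hyper}
Let $l\in\{3,4\}$ and $\omega=\sin^{7-l}\vartheta\cos^l\vartheta$. Let $\bar\varphi$ and $\psi$ be the solutions of
\[
(\omega\bar\varphi')'=-\tfrac{15}4\,\omega\bar\varphi,\qquad(\omega\psi')'=\tfrac{49}4\,\omega\psi
\]
that are smooth at $\pi/2$ and equal $1$ there. There is $\vartheta_1\in(0,\pi/4)$ such that
\[
\bar\varphi>0\quad\text{on }[\vartheta_1,\pi/2],\qquad0<-\psi'/\psi<\omega'/\omega\quad\text{on }(0,\vartheta_1].
\]
\end{lemma}

\begin{proof}
In the variable $z=\cos^2\vartheta$, and with $c=(l+1)/2$,
\[
\omega^{-1}\partial_\vartheta\,\omega\,\partial_\vartheta=4\bigl[z(1-z)\partial_z^2+(c-\tfrac92z)\partial_z\bigr].
\]
Therefore $\bar\varphi={}_2F_1(-\frac14,\frac{15}4;c;z)$ and, by Euler's transformation,
\[
\psi={}_2F_1(\tfrac74,\tfrac74;c;z)=(1-z)^{c-7/2}\,Y,\qquad Y={}_2F_1(c-\tfrac74,c-\tfrac74;c;z).
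\]
In particular, $\psi>0>\psi'$ on $(0,\pi/2)$. Define $\vartheta_1$ by $\cos^2\vartheta_1=z_1$, with $z_1$ as in the table below.

We have $\bar\varphi=1-\sum_{k\ge1}c_kz^k$, where
\[
c_1=\frac{15}{16c},\qquad\frac{c_{k+1}}{c_k}=\frac{(k-\frac14)(k+\frac{15}4)}{(k+1)(k+c)}\le\varrho .
\]
The table lists $z_1$, a valid $\varrho$, and upper bounds for $c_1,\dots,c_4$.
\[
\begin{array}{c|cccccc}
l&z_1&\varrho&c_1&c_2&c_3&c_4\\\hline
4&0.85&1&0.375&0.191&0.143&0.121\\
3&0.765&1.02&0.469&0.279&0.234&0.217
\end{array}
\]
In both cases $c_1z_1+c_2z_1^2+c_3z_1^3+c_4z_1^4/(1-\varrho z_1)<0.97$. So $\bar\varphi>0$ for $z\le z_1$.

For the remaining inequality, compute
\begin{equation}\label{eq:robin}
\tan\vartheta\,\Bigl(\frac{\omega'}\omega+\frac{\psi'}\psi\Bigr)=l+1-\frac lz-\frac{2(1-z)Y_z}{Y}.
\end{equation}
Here $Y_z=\frac1{32}\,{}_2F_1(\frac54,\frac54;3;z)$ if $l=3$, and $Y_z=\frac9{40}\,{}_2F_1(\frac74,\frac74;\frac72;z)$ if $l=4$. Both series have positive decreasing coefficients. So $(1-z)Y_z$ decreases and $Y$ increases, and it suffices to check that \eqref{eq:robin} is positive at $z_1$.

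For $l=3$ its value is at least $4-3/0.765-1/16>0.01$. For $l=4$ we have, at $z=0.85$,
\[
\tfrac{40}9(1-z)Y_z\le1-0.125z-0.139z^2-0.108z^3<0.73,\qquad Y\ge1+\tfrac9{40}z>1.19 .
\]
So its value is at least $5-4/0.85-0.45\cdot0.73/1.19>0.01$.
\end{proof}

\end{document}
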